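\documentclass[a4paper,11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Hy}{\mathbb H}
\newcommand{\eps}{\varepsilon}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\newcommand{\bn}{\mathbf n}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\sx}{\mathsf x}
\newcommand{\sy}{\mathsf y}
\newcommand{\se}{\mathsf e}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\re}{re}

\title{\textbf{The optimal range of polynomial growth for the cubic Nonlinear Harmonic Oscillator on $\R^2$ perturbed by a decaying potential}}
\author{Claude}
\date{Autonomous unpublished manuscript}

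\begin{document}
\maketitle

\begin{abstract}
We consider the cubic Nonlinear Harmonic Oscillator on $\R^2$, perturbed by a smooth real potential which tends to zero with all its derivatives as $t\to\infty$. Chabert obtained a solution whose energy norm grows like $(\log t)^{1/2}$. We obtain the rate $t^\sigma$ for every $0<\sigma<1/2$, which is the optimal range, and we determine all the Sobolev norms of our solutions. They are chains of modulated solitons, aligned along a geodesic of the hyperbolic plane. The potential acts on the first soliton, and the nonlinearity carries the energy to the last one.
\end{abstract}

\section{Introduction}
\subsection{\textit{Setting of the problem and main result}}

Let $H=-\Delta+|x|^2$ on $\R^2$, and let $H^r_x$ be the domain of $H^{r/2}$, with norm $\|H^{r/2}u\|_{L^2}$. We ask how fast these norms can grow along the flow of
\begin{equation}\label{nls}
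i\partial_tu=Hu+|u|^2u+V(t,x)u,
\end{equation}
when $V$ is real, smooth, and asymptotically zero in the strong sense that
\begin{equation}\label{decay}
\forall \ell\in\N,\ \forall r\ge0,\qquad \lim_{t\to+\infty}\|\partial_t^\ell V(t)\|_{H^r_x}=0 .
\end{equation}
Chabert \cite{Cha} constructed such a potential and a solution with $\|u(t)\|_{H^1_x}\asymp(\log t)^{1/2}$.

There is an elementary upper bound. The mass $\|u\|_{L^2}^2$ is conserved, and the energy $E(u)=\|u\|_{H^1_x}^2+\frac12\|u\|_{L^4}^4$ satisfies
\begin{equation}\label{energy}
\frac{d}{dt}\Big(E(u)+\int V|u|^2\Big)=\int\partial_tV\,|u|^2 .
\end{equation}
Under \eqref{decay} the right-hand side tends to zero, so every solution of finite energy obeys
\begin{equation}\label{upper}
\|u(t)\|_{H^1_x}=o(t^{1/2}).
\end{equation}
We prove that every power allowed by \eqref{upper} occurs.

\begin{theorem}\label{main}
Let $\sigma>0$. There exist a smooth real potential $V$ satisfying \eqref{decay} and a solution $u\in\mathcal C^\infty(\R;\mathcal S(\R^2))$ of \eqref{nls} with $\|u(t)\|_{H^1_x}\asymp t^\sigma$ as $t\to+\infty$ if and only if $\sigma<\frac12$. In that case they can be chosen so that, for all $r\ge0$ and $\ell\in\N$,
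\[
\|u(t)\|_{H^r_x}\asymp t^{\sigma r},\qquad \|\partial_t^\ell V(t)\|_{H^r_x}\lesssim t^{-\sigma/k}\qquad(t\ge1),
\]
where $k=\lceil\sigma/(1-2\sigma)\rceil$.
\end{theorem}

When $\sigma=k/(2k+1)$ the potential is $O(t^{2\sigma-1})$, and \eqref{energy} shows that this decay is optimal too. More generally, one can prescribe both the growth function and the shape of the potential.

\begin{theorem}\label{general}
Let $k\ge1$ be an integer, let $\delta>0$, and let $f\in\mathcal C^1([1,\infty))$ satisfy
\begin{equation}\label{hypf}
f(t)\gtrsim t^\delta,\qquad |f'(t)|\lesssim f(t)^{-1-1/k}.
\end{equation}
Let $\psi\in\mathcal S(\R^2)$ be real and radial, with $\int\psi(x)(1-|x|^2)e^{-|x|^2}dx\ne0$. Then there are $a\in\mathcal C^\infty(\R;\R)$ and a radial solution $u\in\mathcal C^\infty(\R;\mathcal S(\R^2))$ of \eqref{nls} with $V=a(t)\psi(x)$ such that, for all $r\ge0$ and $\ell\in\N$,
\[
\|u(t)\|_{H^r_x}\asymp f(t)^r,\qquad |a^{(\ell)}(t)|\lesssim f(t)^{-1/k}\qquad(t\ge1).
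\]
The mass of $u$ can be taken arbitrarily small.
\end{theorem}

For a suitable $k$, this covers every $f\gtrsim t^\delta$, monotone or not, such that $|(f^2)'|\lesssim t^{-\delta}$. It does not reach borderline rates such as $t^{1/2}/\log t$, and we claim no optimality for the norms with $r>1$. We prove nothing about $V=0$, in which case the $H^1_x$ norm is bounded by \eqref{energy}.

\subsection{\textit{Earlier works}}

The search for unbounded Sobolev orbits goes back to Bourgain \cite{Bou}. For the cubic equation on the square torus, growth by an arbitrary factor was proved in \cite{CKSTT}, and infinite cascades are constructed in the recent preprint \cite{Chen}. For \eqref{nls} with $V=0$, polynomial upper bounds on the higher norms are given in \cite{PTV}.

For the linear oscillator, polynomial growth has been produced by pseudodifferential perturbations \cite{Del} and by perturbations built on the lowest Landau level \cite{Tho}. Liang and Zhao \cite{LZ} realize many prescribed rates in dimension one, with potentials that decay in time but are quadratic in $x$.

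The closest works are those of Faou and Rapha\"el \cite{FR}, who obtained logarithmic growth for the linear equation under \eqref{decay}, and of Chabert \cite{Cha}, who treated \eqref{nls}. Both drive a single \emph{bubble}, that is, the image of a stationary state under the pseudo-conformal symmetry. We take these bubbles from them. We know of no earlier improvement of the logarithmic rate for \eqref{nls}--\eqref{decay}.

Several of our tools are classical. Backward integration comes from Merle \cite{Mer}, and its combination with a topological argument is as in \cite{CMM}. Growth caused by strong interactions between bubbles appears in \cite{MR}. Section \ref{secdec} adapts the constructions of almost invariant slow manifolds \cite{Mac,BH} and of superadiabatic projections \cite{Nen}.

\subsection{\textit{Strategy of proof}}

We describe the mechanism informally. A bubble of $H^1_x$ norm $K$ spends only a fraction $1/K$ of its time in the region where $V$ lives. Then \eqref{energy} suggests $(K^2)'\lesssim1/K$, which stops at $K\approx t^{1/3}$. To do better, some mass must stay at unit scale, absorb energy, and pass it on.

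Bubbles are parametrized by a phase, a frequency and a point $z$ of the hyperbolic plane. Their energy is proportional to $\cosh d(o,z)$, where $o$ is the origin. Section \ref{secsol} shows that two distant bubbles interact through a potential of size $e^{-d/2}$. In Section \ref{secchain} we place $k+1$ bubbles at equal distances on a geodesic, the first one near $o$ and the last one with energy $f^2$. Neighbours then exert forces of size $\kappa=f^{-1/k}$ on each other, and these cancel on the inner bubbles. A potential of size $\kappa$ holds the first bubble in place. When the geodesic misses the origin, this potential does work at a rate of order $\kappa$. Hence $(f^2)'\approx f^{-1/k}$, that is $f\approx t^{k/(2k+1)}$.

The chain must survive for a time much longer than $1/\kappa$. In Section \ref{secdec} we correct it to all orders, and we find a conserved quadratic form which is positive on the transverse directions. The chain itself has $2k-1$ unstable directions, which we handle in Section \ref{secback} by Brouwer's theorem.

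\section{Preliminaries}
\subsection{\textit{Notations}}

Solutions and function spaces are radial. We write $(v,w)=\int v\bar w$, $\scal vw=\mathrm{Re}(v,w)$ and $\omega(v,w)=\scal{iv}{w}$. Differentials are taken over $\R$. We set $N(v)=|v|^2v$. Its differential $N'(v)w=2|v|^2w+v^2\bar w$ is symmetric for $\scal\cdot\cdot$. Finally $T=\pi/2$, and $\iint$ is the integral over $(\tau,x)\in[-T,0]\times\R^2$.

A real-linear operator $M$ on $L^2$ has a unique complex-linear extension to $L^2\times L^2$, still written $M$, which sends $(v,\bar v)$ to $(Mv,\overline{Mv})$. For $\bw=(w^1,w^2)$ we set
\[
\re\bw=w^1+\overline{w^2},\qquad [\bw]=\|w^1\|_{L^2}^2-\|w^2\|_{L^2}^2 .
\]
Then $\re M\bw=M\re\bw$. If $M$ preserves $\omega$, then $[M\bw]=[\bw]$.

We shall use the following consequence of the interpolation inequalities.
\begin{itemize}
\item[(I)] If a function is $O(\theta)$ on a ball of fixed radius, $\theta\le1$, and each of its derivatives is bounded there, then each derivative at the centre is $O(\theta^\alpha)$ for all $\alpha<1$.
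\end{itemize}

\subsection{\textit{Eigenfunctions and function spaces}}

The Laguerre functions $h_n=\pi^{-1/2}L_n(|x|^2)e^{-|x|^2/2}$ form an orthonormal basis of $L^2$, with $Hh_n=(4n+2)h_n$. In particular $e^{iTH}=-1$. One has $h_n(0)=\pi^{-1/2}$ and
\begin{equation}\label{laguerre}
|x|^2h_0=h_0-h_1,\qquad(1+x\cdot\nabla)h_0=h_1,\qquad 2\pi\int h_0^2h_n^2=4^{-n}\binom{2n}{n}.
\end{equation}
Given a scale $\Lambda\ge1$, we define the norms
\[
\|v\|_{X^r}=\|(1+\Lambda^{-2}H)^{r/2}v\|_{L^2},\qquad
\|u\|_{Y^r}=\|u(0)\|_{X^r}+\|(i\partial_\tau-H)u\|_{L^1([-T,0];X^r)} .
\]
The constants of this section do not depend on $\Lambda$. The Strichartz estimates give $Y^0\subset L^\infty L^2\cap L^4L^4\cap L^3L^6$, also for nonradial functions. We need a uniform version of the bilinear estimate (compare \cite{PTV}).

\begin{lemma}\label{bilinear}
If $R\ge1$ and $g=\mathbf 1_{H\ge\Lambda^2R^2}\,g$, then
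$\|u\,e^{-i\tau H}g\|_{L^2L^2}\lesssim R^{-1/3}\|u\|_{Y^1}\|g\|_{L^2}$.
\end{lemma}

\begin{proof}
By Duhamel's formula and Minkowski's inequality we may take $u=e^{-i\tau H}\varphi$. Let $\mathcal P$ be the projection of $L^2(\R^2_x\times\R^2_{x'})$ onto the functions which are radial in $x-x'$ for fixed $x+x'$. The operator $H_x+H_{x'}$ keeps its form in the variables $(x\pm x')/\sqrt2$. Expand in eigenfunctions of the second variable and evaluate at $x=x'$. Orthogonality in time and $h_n(0)=\pi^{-1/2}$ give, for all $\varphi$ and $g$, the identity of \cite{HZ}:
\[
\|e^{-i\tau H}\varphi\;e^{-i\tau H}g\|_{L^2L^2}=\tfrac12\|\mathcal P(\varphi\otimes g)\|_{L^2}.
\]
Suppose that $\varphi$ is supported in $|x|\le K_1$ and $g$ in $|x|\ge K_2$. The support of $\varphi\otimes g$ occupies a fraction $O(K_1/K_2)$ of each circle on which $\mathcal P$ averages, so the right-hand side is $O((K_1/K_2)^{1/2}\|\varphi\|_{L^2}\|g\|_{L^2})$. For general $\varphi$, a dyadic decomposition gives $O((\Lambda/K_2)^{1/2}\|\varphi\|_{X^1}\|g\|_{L^2})$. Since $\mathcal P$ commutes with the Fourier transform, this also holds if $\hat g$ is supported in $|\xi|\ge K_2$.

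Now take $g$ as in the statement and $K_2=\Lambda R^{2/3}$. Let $\theta_1,\theta_2$ be smooth cutoffs at scale $K_2$ in space and in frequency, and write $g=(1-\theta_1)g+(1-\theta_2)\theta_1g+\theta_2\theta_1g$. The first two terms have just been treated. Since $\|H^{1/2}\theta_1\theta_2\|\lesssim K_2$, the last one has norm $O(K_2\|H^{-1/2}g\|_{L^2})=O(R^{-1/3}\|g\|_{L^2})$.
\end{proof}

\subsection{\textit{The period map}}

Fix real $\chi_1,\chi_2\in\mathcal C_c^\infty((-T,0))$ with $\int\chi_1e^{4i\tau}d\tau=1$ and $\int\chi_2e^{4i\tau}d\tau=i$. For $c\in\R^2$ set
\[
V_c(\tau,x)=\big(c_1\chi_1(\tau)+c_2\chi_2(\tau)\big)\psi(x).
\]

\begin{lemma}\label{period}
There is $\delta_0>0$ such that, if $\|v\|_{L^2}+|c|<\delta_0$, equation \eqref{nls} with $V=V_c$ has a unique solution $u\in Y^0$ with $u(0)=v$. The map $\Psi_c(v)=u(-T)$ has the following properties.
\begin{itemize}
\item[(i)] $\|u\|_{Y^0}\le2\|v\|_{L^2}$, and $(v,c)\mapsto u\in Y^0$ is smooth with bounded derivatives. Moreover $\Psi_c$ preserves the mass and $D\Psi_c(v)$ preserves $\omega$.
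\item[(ii)] If $r\in\N$ and $v$ is bounded in $X^r$, then $u$ is bounded in $Y^r$, and $D\Psi_c(v)$, $D^2\Psi_c(v)$ are bounded on $X^r$.
\item[(iii)] If $v$ is bounded in every $X^r$, then $D\Psi_c(v)+1$ is bounded from $X^r$ to $X^{r+1/8}$ for all real $r\ge0$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) is the usual contraction argument, based on $\|u_1\bar u_2u_3\|_{L^1L^2}\lesssim\prod\|u_j\|_{Y^0}$. The invariance of $\omega$ follows from the symmetry of $N'(u)$.

For (ii), let $J$ be one of $\Lambda^{-1}e^{-i\tau H}x_je^{i\tau H}$ and $\Lambda^{-1}e^{-i\tau H}i\partial_je^{i\tau H}$. It commutes with $i\partial_\tau-H$. It is a real combination of $x_j$ and $i\partial_j$, so that
\[
J(u_1\bar u_2u_3)=(Ju_1)\bar u_2u_3-u_1\overline{Ju_2}\,u_3+u_1\bar u_2Ju_3 .
\]
Products of at most $r$ such operators define a norm equivalent to that of $X^r$. Apply a product of length $r$ to the equation. The terms in which it falls entirely on one factor $u$ are absorbed, for a $\delta_0$ independent of $r$. The others are bounded by induction on $r$. The same argument applies to the first and second variations.

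For (iii), let $w$ solve the linearized equation, and let $g$ be as in Lemma \ref{bilinear}. By Duhamel's formula,
\[
|(w(-T)+w(0),g)|\lesssim\|uw\|_{L^2L^2}\|u\,e^{-i\tau H}g\|_{L^2L^2}+\|w\|_{L^2L^2}\|\psi\,e^{-i\tau H}g\|_{L^2L^2}.
\]
As $u$ and $\psi$ are bounded in $Y^1$, this is $O(R^{-1/3}\|w(0)\|_{L^2}\|g\|_{L^2})$. Hence $D\Psi_c(v)+1$ maps $X^0$ to $X^{1/4}$. Interpolate with the bound (ii) at an integer larger than $2r$.
\end{proof}

\section{Solitons}\label{secsol}
\subsection{\textit{Small solitons}}

We use the solutions of $HQ_\lambda+Q_\lambda^3=\lambda Q_\lambda$ studied in \cite{Cha}, for $\lambda$ close to $2$.

\begin{lemma}\label{soliton}
For small $\eps>0$ there is a real solution $Q_{2+\eps}=\sqrt{2\pi\eps}\,\widetilde Q_\eps$, where $\widetilde Q_\eps$ is smooth in $\eps$ near $0$ with values in every $H^r_x$, and $\widetilde Q_0=h_0$.
\end{lemma}

\begin{proof}
Write $\widetilde Q=\alpha h_0+\widetilde Q^\perp$. The equation becomes
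\[
\widetilde Q^\perp=\eps(H-2)^{-1}(\widetilde Q-2\pi\widetilde Q^3)^\perp,\qquad\alpha=2\pi\int\widetilde Q^3h_0 .
\]
At $\eps=0$ it reduces to $\widetilde Q^\perp=0$ and $\alpha=\alpha^3$, and the root $\alpha=1$ is simple. Apply the implicit function theorem in the algebra $H^2_x$, then use the equation to gain regularity.
\end{proof}

Set $m(\lambda)=\|Q_\lambda\|_{L^2}^2$ and $I(\lambda)=\|xQ_\lambda\|_{L^2}^2$. For small $\eps$ we have $m'(\lambda)>0$ and $Q_\lambda(0)>0$. Pohozaev's identity reads $\|\nabla Q_\lambda\|_{L^2}^2+\frac12\|Q_\lambda\|_{L^4}^4=I(\lambda)$.

From now on $\lambda=2+\eps$ is fixed, with $\eps$ small in terms of $k$ and $\psi$. We write $Q,I,m'$ for the values at $\lambda$. Constants may depend on $\eps$, except in the proof of Lemma \ref{spectral}.

\subsection{\textit{Modulation and bubbles}}

Let $\Hy=\{z=b+iy:y>0\}$ carry the hyperbolic metric $|dz|/y$, with distance $d$ and origin $o=i$. Recall that $2\cosh d(o,z)=(1+|z|^2)/y$. Gradients, lengths and scalar products of tangent vectors refer to this metric. Derivatives in $z$ are products of the fields $y\partial_b$ and $y\partial_y$. Define the unitary operators
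\[
(g_z\varphi)(x)=y^{1/2}e^{ib|x|^2/2}\varphi(y^{1/2}x).
\]
They satisfy $g_zg_{z'}=g_{b+yz'}$, and $z'\mapsto b+yz'$ is an isometry. For $\varphi,\varphi'$ in a bounded subset of $\mathcal S$,
\begin{equation}\label{overlap}
\|g_z\varphi\|_{H^r_x}\lesssim e^{rd(o,z)/2},\qquad|(g_z\varphi,g_{z'}\varphi')|\lesssim e^{-d(z,z')/2}.
\end{equation}
The first bound follows by conjugating $x$ and $\nabla$ by $g_z$. For the second, we may take $z'=o$. The $L^1$--$L^\infty$ duality gives the bounds $y^{1/2}$ and $y^{-1/2}$. The inequality $|\int e^{ib|x|^2/2}\Theta|\lesssim|b|^{-1}\|\hat\Theta\|_{L^1}$ gives the bound $y^{1/2}/|b|$. The smallest of the three is $O(e^{-d(o,z)/2})$.

Pohozaev's identity gives
\begin{equation}\label{Ebubble}
E(g_zQ_\lambda)=2I(\lambda)\cosh d(o,z).
\end{equation}
A direct computation shows that the pullback of $\omega$ by $(\gamma,z,\lambda)\mapsto e^{i\gamma}g_zQ_\lambda$ is
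\begin{equation}\label{form}
\tfrac12dm\wedge d\gamma+\tfrac14d(I/y)\wedge db=\frac{m'}2\,d\lambda\wedge d\gamma+\frac{I'}{4}\,\frac{d\lambda\wedge db}y+\frac I4\,\frac{db\wedge dy}{y^2}.
\end{equation}

Given $z$, define $L=L_z(\tau)>0$, a continuous $s(\tau)$ with $s(0)=0$, and $z(\tau)$ by
\[
Le^{2is}=y^{-1/2}(\cos2\tau+z\sin2\tau),\qquad z(\tau)=\frac{z\cos2\tau-\sin2\tau}{\cos2\tau+z\sin2\tau}.
\]
Then $\ddot L+4L=4L^{-3}$, $\dot s=L^{-2}$, $z(\tau)=\dot L/(2L)+iL^{-2}$ and $s(\tau+T)=s(\tau)+T$. The flow $z\mapsto z(\tau)$ is the rotation about $o$ with period $T$ and velocity $-4i\nabla\cosh d(o,\cdot)$. The pseudo-conformal transformation
\[
(G_zu)(\tau)=g_{z(\tau)}u(s(\tau))
\]
preserves \eqref{nls} with $V=0$, with or without the cubic term \cite{FR,Cha}. It satisfies $G_zG_{z'}=G_{b+yz'}$, and a change of variables shows that it preserves $\iint u_1\bar u_2u_3\bar u_4$.

The \emph{bubbles} are the exact solutions
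\[
q_{\gamma,z,\lambda}=e^{i\gamma}G_z(e^{-i\lambda\tau}Q_\lambda),\qquad q_{\gamma,z,\lambda}(0)=e^{i\gamma}g_zQ_\lambda,\qquad q_{\gamma,z,\lambda}(\tau-T)=e^{i\lambda T}q_{\gamma,z,\lambda}(\tau).
\]
Let $Z$ be a bubble or any of its derivatives in the parameters. By the group law, $Z(\tau)=g_{z(\tau)}\varphi(\tau)$ with $\varphi(\tau)$ bounded in $\mathcal S$ for $|\tau|\le T$, uniformly in $z$. We therefore have the first two of the estimates
\begin{equation}\label{basic}
\|Z(\tau)\|_{L^2}\lesssim1,\qquad\|Z(\tau)\|_{L^\infty}\lesssim\frac1{L_z(\tau)},\qquad\int_{-T}^0\frac{d\tau}{L_zL_{z'}}\lesssim\frac{1+\log K}{K},
\end{equation}
where $K=e^{d(z,z')/2}$. For the third, the change of variable $ds=d\tau/L_z^2$ reduces matters to $z=o$, and a time translation to $z'=iK^2$. Then $L_z=1$ and $L_{z'}^2=K^{-2}\cos^22\tau+K^2\sin^22\tau$, and the bound is immediate.

\subsection{\textit{Interaction of two bubbles}}

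\begin{proposition}\label{two}
There are $A,B>0$ with the following property. Let $q=q_{\gamma,z,\lambda}$ and $q'=q_{\gamma',z',\lambda}$, with $K=e^{d(z,z')/2}$ large. Then
\begin{align*}
\iint|q|^2|q'|^2+\tfrac12\mathrm{Re}\iint q^2\overline{q'}^{\,2}&=AK^{-1}+O(K^{-5/4}),\\
\mathrm{Re}\iint q'\,\overline{N(q)}=\mathrm{Re}\iint q\,\overline{N(q')}&=BK^{-1}\cos\phi+O(K^{-5/4}),
\end{align*}
where $\phi=\arg\iint q'\,\overline{N(q)}$. These expansions can be differentiated in $\gamma,\gamma',z,z'$. Moreover $\phi-\gamma'+\gamma$ depends only on $(z,z')$ and has bounded derivatives.
\end{proposition}

\begin{proof}
The function $(q,q')$ is $T$-periodic and $i\frac d{d\tau}(q,q')=(N(q),q')-(q,N(q'))$. This gives the equality of the two real parts.

All the integrands are $T$-periodic. By invariance we may assume, up to constant phases, that $q=e^{-i\lambda\tau}Q$ and $q'=q_{0,iK^2,\lambda}$, and integrate over $0<\tau<T$. Write $L=L_{z'}=K\sin2\tau+O(1/K)$.

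The function $\Theta(l)=\int Q(lx)^2Q(x)^2dx$ and its derivative are $O((1+l)^{-2})$. Hence
\[
\iint|q|^2|q'|^2=\int_0^T\Theta(L)d\tau=\frac1K\int_0^K\frac{\Theta(l)\,dl}{\sqrt{1-l^2/K^2}}+O(K^{-2})=\frac AK+O(K^{-2}),
\]
with $A=\int_0^\infty\Theta$. If $z'(\tau)=b+iy$, then $q'^2$ equals $L^{-1}g_{2b+iy}(Q^2)$ up to a phase. So \eqref{overlap} and \eqref{basic} give $\iint q^2\overline{q'}^{\,2}=O(K^{-2}\log K)$.

Let $\mathcal C=\iint q'\,\overline{N(q)}$. Where $\sin2\tau\ge K^{-1/2}$, the explicit formulas give
\[
q'=\frac{e^{-i\lambda T/2}Q(0)}{K\sin2\tau}\,e^{\frac i2|x|^2\cot2\tau}+O\Big(\frac{1+|x|^2}{K^2\sin^22\tau}\Big).
\]
The kernel of $e^{-i\tau H}$ between $0$ and $x$ is $(2\pi i\sin2\tau)^{-1}e^{\frac i2|x|^2\cot2\tau}$. For these times, therefore,
\[
(q',N(q))=\frac{2\pi i}{K}e^{-i\lambda T/2}Q(0)\,\big(e^{-i\tau(H-\lambda)}Q^3\big)(0)+O\Big(\frac1{K^2\sin^22\tau}\Big).
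\]
The other times form a set of measure $O(K^{-1/2})$. There the main term is $O(1/K)$, and so is the left-hand side by \eqref{overlap}. Since $Q^3=-(H-\lambda)Q$, we have $\int_0^Te^{-i\tau(H-\lambda)}Q^3d\tau=-i(e^{i\eps T}-1)Q$. We conclude that
\[
|\mathcal C|=BK^{-1}+O(K^{-3/2}),\qquad B=2\pi Q(0)^2|e^{i\eps T}-1|>0 .
\]
Finally, at $z=o$ all the derivatives of $\mathcal C$ in the parameters are $O(1/K)$ by \eqref{overlap}, and invariance extends this to every $z$. So $|\mathcal C|$ and $\phi$ have bounded derivatives. The same is true of the first two integrals, and (I) allows us to differentiate the expansions.
\end{proof}

\section{Modulated chains of bubbles}\label{secchain}
\subsection{\textit{Parameters}}

Let $k,\delta,f$ be as in Theorem \ref{general}. By \eqref{hypf} the function $f^{2+1/k}$ is Lipschitz. Hence the quantities
\[
\kappa=f^{-1/k},\qquad\eta=t^{-\delta/(4k)},\qquad\nu=\kappa\eta^{-1/2}
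\]
satisfy $t^{-1/3}\lesssim\kappa\lesssim\eta^4$ and $\nu\lesssim\eta^3$, and $f\lesssim t^{1/2}$.

We are free to replace $f$ by a comparable function. In the variable $t^{1-\delta/(4k)}$, the function $\log f$ has a bounded derivative. We mollify $f^{2+1/k}$ at unit scale in this variable, and then multiply $f$ by a small constant. This achieves, for large $t$,
\begin{equation}\label{normf}
|\partial_t^\ell\log f|\lesssim\eta^\ell\quad(\ell\ge1),\qquad|ff'|\le c_0\kappa,
\end{equation}
where $c_0>0$ is as small as we wish. It will be fixed in Lemma \ref{step}, in terms of $k,\psi,\eps$ only. In what follows $t$ is large, and $o(1)$ refers to $t\to\infty$.

A \emph{chain} is a point $p=(t,(\gamma_j,z_j,\lambda_j)_{0\le j\le k})$, with $\gamma_j\in\R/2\pi\mathbb Z$ and $z_j=b_j+iy_j\in\Hy$. For $0<s<2$, let $\Omega_s$ be the set of chains such that, for all $i,j$,
\[
|\lambda_j-\lambda|<s\eta,\qquad d(o,z_0)<sr_0,\qquad\Big|d(z_i,z_j)-\frac{2|i-j|}k\log f\Big|<s .
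\]
The constant $r_0$ is chosen in the next subsection. For $1\le j\le k$ we set $d_j=d(z_{j-1},z_j)$ and $\kappa_j=e^{-d_j/2}\asymp\kappa$. We let $\phi_j$ be the phase of Proposition \ref{two} for $q=q_{\gamma_{j-1},z_{j-1},\lambda}$ and $q'=q_{\gamma_j,z_j,\lambda}$. By convention $\kappa_0=\kappa_{k+1}=0$. The unit vector at $z_j$ pointing to $z_{j\pm1}$ is $\bn_j^\pm$.

Let $\varpi$ be a product of powers of $\kappa$ and $\eta$. A Banach-valued function of $p$ belongs to $S(\varpi)$ if, for each $s<2$, it is defined and smooth on $\Omega_s$ for $t$ large, and it is $O(\varpi)$ there together with all its iterated derivatives along
\[
\eta^{-1}\partial_t,\quad\partial_{\gamma_j},\quad y_j\partial_{b_j},\quad y_j\partial_{y_j},\quad\eta\partial_{\lambda_j}.
\]
For functions of $x$ and for operators, this refers to $L^2$. The weights vary by bounded factors on unit balls for these vector fields.

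We displace a chain by $\xi\in\R^{4k+4}$, and define its free backward evolution, by
\begin{align*}
p\oplus\xi&=\big(t,(\gamma_j+\xi_j^\gamma,\ z_j+y_j\xi_j^z,\ \lambda_j+\xi_j^\lambda)_j\big),\\
F_0(p)&=\big(t-T,(\gamma_j+T(\lambda_j-\lambda),\ z_j,\ \lambda_j)_j\big).
\end{align*}
Let $\xi\in S(\nu)$ and $F_\xi=F_0\oplus\xi$. In coordinates rescaled according to the vector fields above, $F_\xi$ is the identity plus $O(\eta)$ in $\mathcal C^\infty$. By Taylor's formula, if $\mathcal A\in S(\varpi)$ and $\zeta\in S(\varpi')$ with $\varpi'\le\nu$, then
\begin{equation}\label{rules}
\mathcal A\circ F_\xi-\mathcal A\in S(\varpi\eta),\qquad\mathcal A\circ F_{\xi+\zeta}-\mathcal A\circ F_\xi\in S(\varpi\varpi'/\eta).
\end{equation}

\subsection{\textit{Choice of the potential}}

Let $\mathcal V_c(z)=\frac12\iint V_c|q_{0,z,\lambda}|^2$. We have $\int\psi|q_{0,z,\lambda}|^2dx=\Xi(L_z)$, where $\Xi(l)=\int\psi(lx)Q^2dx$. The number $\Xi'(1)=-2\int\psi Q(1+x\cdot\nabla)Q$ is nonzero for small $\eps$, by Lemma \ref{soliton}, \eqref{laguerre} and the hypothesis $\int\psi h_0h_1\ne0$. Since $L_{o+\zeta}=1-\frac12\mathrm{Im}(e^{-4i\tau}\zeta)+O(|\zeta|^2)$,
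\[
d\mathcal V_c(o)\zeta=-\tfrac14\Xi'(1)\,\mathrm{Im}\big((c_1-ic_2)\zeta\big).
\]
We can thus fix $r_0>0$ such that $c\mapsto\nabla\mathcal V_c(z)$ is invertible whenever $d(o,z)\le2r_0$.

Define $\rho\in\R$ and $\sx,\sy\in\C$, as functions of $p$, by
\[
\rho=d(o,z_k)-2\log f,\qquad\nabla\cosh d(o,\cdot)(z_0)=\sx\,\bn_0^+,\qquad\sy=\sx-i\rho .
\]
With $\Gamma=2(A+B)/I$, we let $c=c(p)$ be the solution of
\begin{equation}\label{feedback}
\frac{4i}I\nabla\mathcal V_c(z_0)=-(i\Gamma\kappa_1+\kappa\sy)\,\bn_0^+ .
\end{equation}
The first term will cancel the force exerted by the second bubble. The second term will drive $\sy$ to zero, so that the offset of the chain from the origin follows the excess $\rho$ of its length. The derivatives of $d(z,z')$ are bounded where $d\ge1$, so $c\in S(\kappa)$ by \eqref{normf}.

\subsection{\textit{Error of the ansatz}}

From now on the spaces $X^r$ are taken with $\Lambda=f(t)$, and $c$ means $c(p)$. Set
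\[
\Phi_c=e^{-i\lambda T}\Psi_c,\qquad U_0(p)=\sum_{j=0}^ke^{i\gamma_j}g_{z_j}Q_{\lambda_j},\qquad R_0=\Phi_c(U_0)-U_0\circ F_0 .
\]
For small $\eps$, Lemma \ref{period} applies to $U_0$. By \eqref{overlap}, $U_0$ is bounded in every $X^r$. We write $DU_0$ for the differential of $\xi\mapsto U_0(p\oplus\xi)$ at $0$. All the derivatives of this map are bounded, including those in $\xi^\lambda$.

\begin{lemma}\label{error}
We have $R_0\in S(\nu)$. If $\partial$ is one of $\partial_{\gamma_j}$, $y_j\partial_{b_j}$, $y_j\partial_{y_j}$, then
\[
\omega(\partial U_0,R_0)=\partial\mathcal W+O(\kappa\eta^{1/2}),\qquad\mathcal W=\sum_{l=1}^k\kappa_l(A+B\cos\phi_l)+\mathcal V_c(z_0),
\]
where $c$ is kept fixed in $\partial\mathcal W$.
\end{lemma}

\begin{proof}
Let $q_j=q_{\gamma_j,z_j,\lambda_j}$ and $q=\sum q_j$, and let $q+w$ be the solution with datum $U_0$ and potential $V_c$. Then $w(0)=0$, $R_0=e^{-i\lambda T}w(-T)$, and
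\[
(i\partial_\tau-H)w=N(q+w)-N(q)+V_cw+\Sigma,\qquad\Sigma=N(q)-\sum N(q_j)+V_cq .
\]
By \eqref{basic}, and since $L_{z_0}\asymp1$,
\begin{equation}\label{cross}
\|q_iq_j\|_{L^1L^\infty}\lesssim\kappa^{|i-j|}\log t,\qquad\|\psi q_j\|_{L^1L^2}\lesssim\kappa^j\log t .
\end{equation}
The same holds with derivatives of the bubbles. Thus $\|\Sigma\|_{L^1L^2}\lesssim\kappa\log t$. As $q$ and $q+w$ are small in $Y^0$, we get $\|w\|_{Y^0}\lesssim\kappa\log t$. Lemma \ref{period}(i) gives $R_0\in S(1)$, and (I) then gives $R_0\in S(\nu)$.

The function $Z=\partial q_j$ solves $(i\partial_\tau-H)Z=N'(q_j)Z$. Hence
\[
\omega(Z,w)(-T)=\int_{-T}^0\scal Z\Sigma\,d\tau+\int_{-T}^0\scal Z{N(q+w)-N(q)-N'(q_j)w+V_cw}\,d\tau .
\]
Each term of the last integral is at least quadratic in $w$, or contains $V_cw$, or contains $w$ and a product $Zq_i$ with $i\ne j$. So this integral is $O(\kappa^2\log^2t)$. Since $Z(-T)=e^{i\lambda_jT}\partial U_0$, the left-hand side is $\omega(\partial U_0,R_0)+O(\eta\nu)$.

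In $\int\scal Z\Sigma$ we replace every $\lambda_i$ by $\lambda$, at a cost $O(\eta\kappa\log t)$. By \eqref{cross}, the potential contributes $\partial\mathcal V_c(z_0)+O(\kappa^2\log t)$, and the quartic terms with two indices differing by at least $2$ contribute $O(\kappa^2\log t)$. What remains is the sum, over the neighbours $i=j\pm1$, of
\[
\int_{-T}^0\scal Z{N'(q_j)q_i+2|q_i|^2q_j+q_i^2\bar q_j}\,d\tau=\partial\,\mathrm{Re}\iint\Big(q_i\overline{N(q_j)}+|q_i|^2|q_j|^2+\tfrac12q_j^2\bar q_i^{\,2}\Big).
\]
Proposition \ref{two} concludes the proof, because $\kappa^{1/4}\lesssim\eta$.
\end{proof}

\section{Chain + perturbation decomposition}\label{secdec}
\subsection{\textit{Spectral theory}}

Let $M_0=D\Phi_c(U_0)\in S(1)$.

\begin{lemma}\label{spectral}
Let $\eps$ be small and $t$ large. The spectrum of $M_0$ on $L^2\times L^2$ lies in three discs, independent of $p$ and with disjoint closures, outside which the resolvent is uniformly bounded. One of them is centred at $1$. The spectral projection $P\in S(1)$ associated with one of the other two satisfies:
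\begin{itemize}
\item[(i)] $[\bw]\ge\frac34\|\bw\|^2$ for $\bw\in\Ran P$;
\item[(ii)] $(\zeta,\bw)\mapsto DU_0\zeta+\re\bw$ is a real isomorphism from $\R^{4k+4}\times\Ran P$ onto $L^2$, with inverse in $S(1)$.
\end{itemize}
\end{lemma}

\begin{proof}
Here $O(\cdot)$ is uniform in $\eps$, and $o(1)$ is for fixed $\eps$. Let $\tilde g_j=e^{i\gamma_j}g_{z_j}$. By Duhamel's formula and Lemma \ref{soliton},
\[
M_0=e^{-i\eps T}\Big(1+2\pi i\eps\int_{-T}^0e^{i\tau H}N'\Big(\sum_je^{-i\tau H}\tilde g_jh_0\Big)e^{-i\tau H}d\tau\Big)+O(\eps^2)+o(1).
\]
The products of two different summands contribute $o(1)$, as in \eqref{cross}. The other terms are conjugate to the one with $\tilde g_j=1$, because $G_z$ preserves quartic integrals. That term is computed in the basis $(h_n)$ from \eqref{laguerre}, and we find
\[
\frac{M_0-1}{\eps T}=-i\Big(1-\sum_j\tilde g_j\mathsf K\tilde g_j^{-1}\Big)+O(\eps)+o(1),\qquad
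\mathsf K\sum_nw_nh_n=\bar w_0h_0+\sum_n\frac2{4^n}\binom{2n}nw_nh_n .
\]
The coefficients $2,1,\frac34,\frac58,\dots$ decrease to zero. Truncate $\mathsf K$ at an index $n_1$ beyond which they are less than $\eps$. By \eqref{overlap}, the family $(\tilde g_jh_n)_{j\le k,\,n\le n_1}$ is within $o(1)$ of an orthonormal family $(e_{j,n})$. Let $\mathcal N$ be the complex span of the $e_{j,0}$ and $e_{j,1}$.

Up to $O(\eps)+o(1)$, the operator $(M_0-1)/(\eps T)$ is then the direct sum of two operators. The first acts on $\mathcal N$ by $w\,e_{j,0}\mapsto2i(\mathrm{Re}\,w)e_{j,0}$ and $w\,e_{j,1}\mapsto0$, so its square is zero. The second is $-i\mathsf A$ on $\mathcal N^\perp$, where $\mathsf A$ is complex-linear and self-adjoint with $\frac14\le\mathsf A\le1$.

The extension of this model to $L^2\times L^2$ has its spectrum in $\{0\}\cup\pm i[\frac14,1]$. Its resolvent is bounded by an absolute constant outside the disc of centre $0$ and radius $\frac1{16}$ and the discs of centres $\pm\frac{5i}8$ and radius $\frac7{16}$. A Neumann series gives the first claim. It also shows that the projection $P$ associated with the lower disc is within $O(\eps)+o(1)$ of the orthogonal projection onto $\mathcal N^\perp\times\{0\}$. This proves (i), and Cauchy's formula gives $P\in S(1)$.

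The columns of $DU_0$ are the images under $\tilde g_j$ of $iQ$, $\frac i2|x|^2Q$, $\frac12(1+x\cdot\nabla)Q$ and $\partial_\lambda Q$, up to $o(1)$. After normalization, these four functions are within $O(\eps)$ of $ih_0$, $i(h_0-h_1)$, $h_1$ and $h_0$. The normalized columns are therefore close to a uniformly independent real basis of $\mathcal N$. This gives (ii) with a uniformly bounded inverse, and differentiating shows that the inverse is in $S(1)$.
\end{proof}

\subsection{\textit{Corrections to all orders}}

\begin{proposition}\label{slow}
There are $U\in U_0+S(\nu)$, $\xi\in S(\nu)$ and a projection $\Pi\in P+S(\eta)$ such that $U$ is bounded in every $X^r$ and, with $F=F_\xi$ and $M=D\Phi_c(U)$,
\begin{equation}\label{invariance}
\Phi_c(U)-U\circ F=O(t^{-\infty}),\qquad(1-\Pi\circ F)M\Pi=O(t^{-\infty}).
\end{equation}
Moreover, for $\partial$ as in Lemma \ref{error},
\begin{equation}\label{reduced}
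\omega(\partial U_0,DU_0\xi)=\partial\mathcal W+O(\kappa\eta^{1/2}).
\end{equation}
\end{proposition}

\begin{proof}
\emph{Construction of $U$ and $\xi$.} Suppose that $W,\xi\in S(\nu)$, that $W$ is bounded in every $X^r$, and that
\[
R=\Phi_c(U_0+W)-(U_0+W)\circ F_\xi\in S(\nu\eta^n).
\]
For $n=0$ this holds with $W=0$ and $\xi=0$. By Lemma \ref{spectral}, write $R=DU_0\zeta+\re\bw$. The operator $M_0-1$ is invertible on $\Ran P$, and we set $W'=-\re(M_0-1)^{-1}\bw$. Then $\zeta,W'\in S(\nu\eta^n)$ and
\begin{equation}\label{homol}
DU_0\zeta=R+(M_0-1)W' .
\end{equation}
By Taylor's formula, \eqref{rules} and $\nu\lesssim\eta^2$, the following hold modulo $S(\nu\eta^{n+1})$:
\begin{gather*}
\Phi_c(U_0+W+W')-\Phi_c(U_0+W)\equiv M_0W',\qquad W'\circ F_{\xi+\zeta}\equiv W',\\
W\circ F_{\xi+\zeta}\equiv W\circ F_\xi,\qquad U_0\circ F_{\xi+\zeta}-U_0\circ F_\xi\equiv DU_0\zeta .
\end{gather*}
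By \eqref{homol}, the residual of $(W+W',\xi+\zeta)$ is in $S(\nu\eta^{n+1})$.

To check the regularity of $W'$, rewrite \eqref{homol} as
\[
(e^{-i\eps T}-1)W'=DU_0\zeta-R-(M_0-e^{-i\eps T})W' .
\]
The terms $DU_0\zeta$ and $R$ are bounded in every $X^r$, by \eqref{overlap} and Lemma \ref{period}(ii). The operator $M_0-e^{-i\eps T}$ maps $X^r$ to $X^{r+1/8}$, by Lemma \ref{period}(iii). Starting from $r=0$, we see that $W'$ is bounded in every $X^r$. This closes the induction. By interpolation we even have $\|W'\|_{X^r}\lesssim(\nu\eta^n)^{1/2}$.

We sum the corrections by Borel's method: the $n$-th one is multiplied by $\theta(t/t_n)$, where $\theta$ is smooth, vanishes on $[0,1]$ and equals $1$ on $[2,\infty)$, and $t_n$ increases fast enough. The sums differ from the $n$-th approximations by elements of $S(\nu\eta^n)$, and the series for $U$ converges boundedly in every $X^r$. This gives the first part of \eqref{invariance}.

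\emph{Proof of \eqref{reduced}.} Let $(\zeta,W')$ be the first correction, so that $\xi=\zeta+O(\nu\eta)$. Let $Z=\partial U_0$. Differentiating $\Phi_c(U_0)-U_0\in S(\eta)$ gives $(M_0-1)Z=O(\eta)$. Since $M_0$ preserves $\omega$,
\[
\omega(Z,(M_0-1)W')=\omega((1-M_0)Z,M_0W')=O(\eta\nu).
\]
Now use \eqref{homol} with $R=R_0$, Lemma \ref{error} and $\eta\nu=\kappa\eta^{1/2}$.

\emph{Construction of $\Pi$.} We look for $\Pi=P+Y$ with $Y=(1-P)YP\in S(\eta)$. Any such operator is a projection. Suppose that $\mathcal E=(1-\Pi\circ F)M\Pi\in S(\eta^n)$. Since $M-M_0\in S(\nu)$, this holds for $n=1$ with $Y=0$. We have $\mathcal EP=\mathcal E$ and $(P\circ F)\mathcal E=0$, hence $P\mathcal E\in S(\eta^{n+1})$. Integrating around the disc associated with $P$, set
\[
Y'=-\frac1{2\pi i}\oint(M_0-\mu)^{-1}(1-P)\mathcal E\,(\mu-M_0)^{-1}d\mu\in S(\eta^n).
\]
Then $Y'=(1-P)Y'P$ and $M_0Y'-Y'M_0=-(1-P)\mathcal E$. By \eqref{rules}, adding $Y'$ to $\Pi$ changes $\mathcal E$ by $M_0Y'-Y'M_0$ modulo $S(\eta^{n+1})$. So the new error is in $S(\eta^{n+1})$, and Borel's method applies again.
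\end{proof}

\subsection{\textit{Modulation equations}}

Let $\bv_j=y_j\xi_j^z$ be the displacement of $z_j$, viewed as a tangent vector at $z_j$. Take $\phi_j\in(-\pi,\pi]$ and $|\phi|=\max|\phi_j|$.

\begin{lemma}\label{modulation}
On $\Omega_1$ we have
\begin{align*}
\xi_j^\lambda&=\frac{2B}{m'}(\kappa_j\sin\phi_j-\kappa_{j+1}\sin\phi_{j+1})+O(\kappa\eta^{1/2})&&(0\le j\le k),\\
\bv_j&=i\Gamma(\kappa_j\bn_j^-+\kappa_{j+1}\bn_j^+)+O(\kappa\eta^{1/2}+\kappa|\phi|)&&(1\le j\le k),\\
\bv_0&=-\kappa\sy\,\bn_0^++O(\kappa\eta^{1/2}+\kappa|\phi|).
\end{align*}
\end{lemma}

\begin{proof}
In the left-hand side of \eqref{reduced}, products of different bubbles are $O(\kappa\nu)$ by \eqref{overlap}. The other terms are given by \eqref{form}, and replacing $\lambda_j$ by $\lambda$ in the coefficients costs $O(\eta\nu)$. Therefore
\[
-\tfrac12m'\xi_j^\lambda=\partial_{\gamma_j}\mathcal W+O(\kappa\eta^{1/2}),\qquad\bv_j=\frac{4i}I\nabla_{z_j}\mathcal W+O(\kappa\eta^{1/2}+|\xi_j^\lambda|).
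\]
It remains to use $\nabla_{z_j}\kappa_j=\frac12\kappa_j\bn_j^-$ and $\nabla_{z_j}\kappa_{j+1}=\frac12\kappa_{j+1}\bn_j^+$, the bounds on the derivatives of $\phi$, and \eqref{feedback}.
\end{proof}

\section{Backward Integration}\label{secback}

Let $n_*>n_0$ be large integers. Given a chain $p_{n_*}\in\Omega_1$ at time $n_*T$, we set
\[
u_{n_*}=U(p_{n_*}),\qquad u_{n-1}=\Phi_{c(p_n)}(u_n),
\]
where the chain $p_n$, at time $nT$, is defined by the next lemma. The process continues as long as $n>n_0$ and $p_n\in\Omega_1$. All constants are independent of $n_*$ and $p_{n_*}$.

\subsection{\textit{Estimate of the perturbation}}

\begin{lemma}\label{remainder}
If $n_0$ is large, each step defines a chain $p_{n-1}\in\Omega_{3/2}$, depending continuously on $p_{n_*}$, such that for every $r$
\[
p_{n-1}=F(p_n)\oplus O(n^{-\infty}),\qquad\|u_{n-1}-U(p_{n-1})\|_{H^r_x}=O(n^{-\infty}).
\]
\end{lemma}

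\begin{proof}
\emph{The $L^2$ norm.} By Lemma \ref{spectral}(i), $[\bw]\asymp\|\bw\|^2$ on $\Ran\Pi$. We propagate the decomposition
\begin{equation}\label{boot}
u_n=U(p_n)+\re\bw_n,\qquad\bw_n\in\Ran\Pi(p_n),\qquad x_n:=[\bw_n]^{1/2}\le n^{-3},
\end{equation}
which holds at $n_*$ with $\bw_{n_*}=0$. Let $\tilde p=F(p_n)$ and $\tilde\bw=\Pi(\tilde p)M(p_n)\bw_n$. By \eqref{invariance} and Lemma \ref{period}(i),
\[
u_{n-1}=U(\tilde p)+\re\tilde\bw+O(x_n^2+n^{-\infty}),\qquad\tilde\bw=M(p_n)\bw_n+O(n^{-\infty}).
\]
Consider the map $(\zeta,\bw)\mapsto U(\tilde p\oplus\zeta)+\re\Pi(\tilde p\oplus\zeta)\bw$ on the ball of radius $\eta^2$ in $\R^{4k+4}\times\Ran\Pi(\tilde p)$. Its differential is within $O(\eta)$ of $(\zeta,\bw)\mapsto DU_0(\tilde p)\zeta+\re\bw$, which is uniformly invertible by Lemma \ref{spectral}(ii). As $n^{-3}=o(\eta^2)$, the inverse function theorem gives a unique preimage $(\zeta,\bw)$ of $u_{n-1}$. It depends continuously on the data and is within $O(x_n^2+n^{-\infty})$ of $(0,\tilde\bw)$.

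Set $p_{n-1}=\tilde p\oplus\zeta$ and $\bw_{n-1}=\Pi(p_{n-1})\bw$. Then $\bw_{n-1}=M(p_n)\bw_n+O(x_n^2+n^{-\infty})$. Since $M(p_n)$ preserves $[\,\cdot\,]$ exactly,
\[
x_{n-1}\le x_n+Cx_n^2+O(n^{-\infty})\le(1+Cn^{-3})x_n+O(n^{-\infty}).
\]
Summing from $x_{n_*}=0$ gives $x_{n-1}=O(n^{-\infty})$. This closes \eqref{boot} for $n_0$ large.

\emph{Higher norms.} Let $w_n=u_n-U(p_n)$ and let $r\ge1$ be an integer. The function $\Phi_{c(p_n)}(U(p_n))-U(p_{n-1})$ is $O(n^{-\infty})$ in $L^2$ and $O(n^r)$ in $H^{2r}_x$, so it is $O(n^{-\infty})$ in $H^r_x$. As long as $\|w_n\|_{H^r_x}\le n^{-r-2}$, parts (ii) and (iii) of Lemma \ref{period} give
\begin{align*}
\|w_{n-1}\|_{H^r_x}&\le\|w_n\|_{H^r_x}+Cn^r\big(\|w_n\|_{H^{r-1/8}_x}+\|w_n\|_{H^r_x}^2\big)+O(n^{-\infty})\\
&\le(1+Cn^{-2})\|w_n\|_{H^r_x}+O(n^{-\infty}).
\end{align*}
In the last line we interpolated with $\|w_n\|_{L^2}=O(n^{-\infty})$. As before, this yields the claim for $n$ above a threshold depending on $r$. Only boundedly many steps remain, and Lemma \ref{period}(ii) covers them.
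\end{proof}

\subsection{\textit{Mass and energy}}

In the rest of this section $t=nT$, and $\Delta$ denotes the increment from step $n$ to step $n-1$. Set $\se=\log\big(E(u_n)/(If^2)\big)$.

\begin{lemma}\label{balance}
We have
\[
\|u_n\|_{L^2}^2=\sum_jm(\lambda_j)+O(\nu),\qquad\se=\rho+o(1),\qquad\Delta E(u_n)=-2I\Gamma\kappa_1\rho+O(\kappa|\sy|+\kappa\eta).
\]
\end{lemma}

\begin{proof}
The function $u_n-U_0(p_n)$ is $O(\nu)$ in $L^2$, and \eqref{overlap} gives the first formula. This function is also $O(f^2)$ in $H^2_x$, hence $o(f)$ in $H^1_x$. The bubbles of index $j<k$ are $O(\kappa f)$ in $H^1_x$. By the inequality $\|v\|_{L^4}^4\lesssim\|v\|_{L^2}^2\|\nabla v\|_{L^2}^2$ and \eqref{Ebubble}, we get $E(u_n)=2I\cosh d(o,z_k)+o(f^2)$. This is the second formula.

Let $u$ be the solution on $[-T,0]$ with datum $u_n$ and potential $V_c$. It equals $\sum q_{\gamma_j,z_j,\lambda}+O(\eta)$ in $L^\infty L^2$. By \eqref{energy}, \eqref{cross} and an integration by parts,
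\[
\Delta E(u_n)=-\iint\partial_\tau V_c\,|u|^2=\iint V_c\,\partial_\tau|q_{0,z_0,\lambda}|^2+O(\kappa\eta).
\]
Translating a bubble in time rotates $z_0$ with velocity $-4i\sx\bn_0^+$. The last integral is therefore
\[
2\scal{\nabla\mathcal V_c(z_0)}{-4i\sx\bn_0^+}=-2I\,\mathrm{Re}\big(\bar\sx(i\Gamma\kappa_1+\kappa\sy)\big)
\]
by \eqref{feedback}. Substitute $\sx=i\rho+\sy$.
\end{proof}

\subsection{\textit{Estimate of the parameters}}

The shape of the chain is described by the angles $\alpha_j$ and the differences $\beta_j$ defined by
\[
\bn_j^+=-e^{i\alpha_j}\bn_j^-,\qquad\beta_j=d_{j+1}-d_j\qquad(1\le j\le k-1).
\]
If $\alpha$ is small, the hyperbolic law of cosines and an induction give
\begin{equation}\label{straight}
d(z_i,z_j)=d_{i+1}+\dots+d_j+O(|\alpha|^2)\qquad(i<j).
\end{equation}
We also set $\mu_1=(2BT\kappa_1/m')^{1/2}$ and $\vartheta_j=T(\lambda_j-\lambda_{j-1})/\mu_1$ for $1\le j\le k$.

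Let $\mathcal D_l$ be the positive definite $l\times l$ matrix with $2$ on the diagonal and $-1$ next to it. The matrix $\mathcal J_l=\left(\begin{smallmatrix}0&1\\\mathcal D_l&0\end{smallmatrix}\right)$ is diagonalizable, with $l$ positive and $l$ negative eigenvalues. Given $\rho_0>0$, we call \emph{normalized coordinates}:
\begin{itemize}
\item the coordinates of $\eta^{-1/3}(\phi,\vartheta)$ in a fixed eigenbasis of $\mathcal J_k$;
\item the coordinates of $\eta^{-1/5}(\alpha,\beta)$ in a fixed eigenbasis of $\mathcal J_{k-1}$ (none if $k=1$);
\item the numbers $\eta^{-1/4}\sy\in\C$ and $\se/\rho_0$.
\end{itemize}
The $2k-1$ coordinates attached to positive eigenvalues are called \emph{unstable}, and all the others \emph{stable}.

\begin{lemma}\label{step}
Choose $\rho_0$ small, then $c_0$ small, then $n_0$ large. Assume that $\lambda_0=\lambda$ at step $n_*$. If all the normalized coordinates have modulus at most $2$ at the steps $n_*,\dots,n$, then $p_{n-1}\in\Omega_1$, and each normalized coordinate $\theta$ satisfies
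\begin{equation}\label{hyper}
|\Delta\theta\mp\mu\theta|\le\mu/4\qquad\text{for some }0<\mu<1/8 .
\end{equation}
The upper sign is for the unstable coordinates and the lower sign for the stable ones.
\end{lemma}

\begin{proof}
By Lemma \ref{remainder} we may compute the increments of $p$ with $F$. We have $\kappa_j=\kappa_1(1+o(1))$ for $1\le j\le k$. In Lemma \ref{modulation} the vectors $\bv_j$ are $O(\kappa)$, and their error terms are $O(\kappa\eta^{1/3})$.

\emph{Phases.} We have $\Delta\phi_j=T(\lambda_j-\lambda_{j-1})+O(\nu)$, with $\nu/\mu_1\lesssim\eta^{3/2}$. Also $\Delta\mu_1/\mu_1=O(\kappa)$. The first equation of Lemma \ref{modulation} then gives
\begin{equation}\label{eq1}
\Delta(\phi,\vartheta)=\mu_1\big(\mathcal J_k(\phi,\vartheta)+o(\eta^{1/3})\big).
\end{equation}

\emph{Shape.} We recall the first variation formulas. Let $\bn$ be the unit vector at $z$ pointing to $z'$, with $d=d(z,z')\ge1$. Moving $z$ by $\bv$ changes $d$ by $-\scal\bv\bn$, and turns $\bn$, relative to parallel transport, by the angle $-\coth d\,\scal\bv{i\bn}$. Moving $z'$ by $\bv'$ turns $\bn$ by at most $|\bv'|/\sinh d$. Here the second-order terms, $\coth d_j-1$ and $1/\sinh d_j$ are all $O(\kappa^2)$.

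Modulo $o(\kappa\eta^{1/5})$, Lemma \ref{modulation} gives $\bv_0\equiv0$, $\scal{\bv_k}{\bn_k^-}\equiv0$ and
\[
\bv_j\equiv i\Gamma\kappa_j\big(1-e^{i\alpha_j-\beta_j/2}\big)\bn_j^-\equiv\Gamma\kappa_1\big(\alpha_j+\tfrac i2\beta_j\big)\bn_j^-\qquad(1\le j\le k-1).
\]
Hence $\Delta\alpha_j\equiv2\scal{\bv_j}{i\bn_j^-}\equiv\Gamma\kappa_1\beta_j$. With the convention $\alpha_0=\alpha_k=0$, we also get $\Delta d_j\equiv\Gamma\kappa_1(\alpha_{j-1}-\alpha_j)$. Thus
\begin{equation}\label{eq2}
\Delta(\alpha,\beta)=\Gamma\kappa_1\big(\mathcal J_{k-1}(\alpha,\beta)+o(\eta^{1/5})\big).
\end{equation}

\emph{First bubble.} Consider the angle at $z_k$ between the directions of $o$ and $z_{k-1}$. By the law of sines, its sine is at most $\sinh d(o,z_{k-1})/\sinh d(o,z_k)=O(\kappa^2)$. As the main part of $\bv_k$ is orthogonal to $\bn_k^-$, we get $\Delta\rho=O(\kappa\eta^{1/3})$. By Lemma \ref{balance}, $\sinh d(o,z_0)=|\sx|\le3\rho_0$. The Hessian of $\cosh d(o,\cdot)$ is $\cosh d(o,\cdot)$ times the metric, so the equation for $\bv_0$ gives
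\begin{equation}\label{eq3}
\Delta\sy=-\kappa\big(\sy+O(\rho_0|\sy|)+o(\eta^{1/4})\big),
\end{equation}
with an absolute constant in the $O$.

\emph{Energy.} By Lemma \ref{balance} and \eqref{normf},
\begin{equation}\label{eq4}
\Delta\se=-\frac{2I\Gamma\kappa_1}{E(u_n)}\big(\se+O(c_0)+o(1)\big),
\end{equation}
where the constant in the $O$ depends only on $\Gamma$.

Since $\Delta\eta/\eta=O(1/n)=o(\kappa)$, the relations \eqref{eq1}--\eqref{eq4} imply \eqref{hyper} with the stated order of choices. In particular, the normalized coordinates have modulus at most $3$ at step $n-1$.

At that step $\lambda_j-\lambda_0=O(\kappa^{1/2})=O(\eta^2)$, so the mass is $(k+1)m(\lambda_0)+O(\eta^2)$. The same formula holds at step $n_*$, where $\eta$ is smaller and $\lambda_0=\lambda$. Mass conservation and $m'>0$ give $\lambda_j=\lambda+O(\eta^2)$. Moreover $|\rho|$ and $d(o,z_0)$ are at most $4\rho_0$. By \eqref{straight} and $\beta=o(1)$, the remaining conditions defining $\Omega_1$ hold if $\rho_0$ is small.
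\end{proof}

\subsection{\textit{Topological argument}}

\begin{proposition}\label{trapped}
For every $n_*>n_0$ there is a choice of $p_{n_*}$ such that $p_n\in\Omega_1$ and $|\se|\le\rho_0$ for all $n_0\le n\le n_*$.
\end{proposition}

\begin{proof}
Let $\theta_*\in[-1,1]^{2k-1}$. At time $n_*T$, prescribe $(\phi,\vartheta,\alpha,\beta)$ by taking $\theta_*$ as their unstable coordinates and $0$ as their stable ones. Impose also $z_0=o$, $\bn_0^+=i$, $\sum d_j=2\log f$, $\gamma_0=0$ and $\lambda_0=\lambda$. This determines successively the $z_j$, the $\lambda_j$ and the $\gamma_j$, hence a chain $p_{n_*}\in\Omega_1$ which is continuous in $\theta_*$. By \eqref{straight} we have $|\sy|=|\rho|=O(\eta^{2/5})$, and so $\se=o(1)$. All the stable coordinates thus start with modulus less than $1$.

By Lemma \ref{step}, as long as the unstable coordinates have modulus less than $2$, the process continues and the stable ones keep modulus at most $1$. Interpolate the vector of unstable coordinates linearly between consecutive integers. Suppose that for every $\theta_*$ this path, followed backward from $n_*$, reaches the boundary of $[-1,1]^{2k-1}$ at some time larger than $n_0$.

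Consider the first such time. By \eqref{hyper}, a coordinate of modulus $1$ at that time has a strictly increasing modulus along the segments which contain it. The path therefore leaves the cube immediately, and the first hitting point is continuous in $\theta_*$. It equals $\theta_*$ when $\theta_*$ is on the boundary. We have built a retraction of the cube onto its boundary, which contradicts Brouwer's theorem.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{general}}

For each $n_*$, take the trajectory given by Proposition \ref{trapped} and write $c^n=c(p_n)$. By Proposition \ref{slow} and Lemma \ref{remainder}, uniformly in $n_*$ and for $t=nT$,
\begin{equation}\label{final}
u_{n-1}=\Phi_{c^n}(u_n),\qquad|c^n|\lesssim\kappa,\qquad\|u_n\|_{H^r_x}\lesssim f^r,\qquad E(u_n)\asymp f^2 .
\end{equation}
The embeddings $H^{r+1}_x\subset H^r_x$ are compact. Along a subsequence $n_*\to\infty$, each $c^n$ converges, and each $u_n$ converges in all the spaces $H^r_x$. The limits satisfy \eqref{final} for all $n>n_0$. Their mass is $(k+1)m(\lambda)$, which tends to zero with $\eps$. Set
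\[
a(t)=\sum_{n>n_0}\big(c^n_1\chi_1(t-nT)+c^n_2\chi_2(t-nT)\big).
\]
The summands are smooth and have disjoint supports, so $a$ is smooth and $|a^{(\ell)}|\lesssim f^{-1/k}$.

By the definition of $\Phi_c$ and gauge invariance, there is a solution of \eqref{nls} with $V=a(t)\psi(x)$ such that $u(nT)=e^{-i\lambda nT}u_n$ for all $n\ge n_0$. By Lemma \ref{period} it extends to all earlier times with values in $\mathcal S$, and the equation shows that it is smooth in time. Lemma \ref{period}(ii) gives $\|u(t)\|_{H^r_x}\lesssim f(t)^r$ for integer $r$, hence for all $r\ge0$ by interpolation.

By \eqref{energy}, the energy varies by $O(\kappa)$ within a period, so $E(u(t))\asymp f(t)^2$. As the mass is constant, $E(u)\lesssim\|u\|_{H^1_x}^2$, and thus $\|u(t)\|_{H^1_x}\gtrsim f(t)$. The lower bound for $r>1$ follows by interpolating $H^1_x$ between $L^2$ and $H^r_x$. For $r<1$, interpolate $H^1_x$ between $H^r_x$ and $H^2_x$. This proves Theorem \ref{general}.

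Finally, for $0<\sigma<\frac12$, the function $f(t)=t^\sigma$ satisfies \eqref{hypf} as soon as $k\ge\sigma/(1-2\sigma)$. Theorem \ref{general} with $\psi=e^{-|x|^2}$ gives the existence part of Theorem \ref{main}, and \eqref{upper} rules out $\sigma\ge\frac12$. \qed

\begin{thebibliography}{CKSTT10}
\bibitem[Bou00]{Bou} Bourgain, \emph{Problems in Hamiltonian PDE's}, Geom. Funct. Anal., Special Volume (2000), 32--56.
\bibitem[BH21]{BH} Burby and Hirvijoki, \emph{Normal stability of slow manifolds in nearly-periodic Hamiltonian systems}, arXiv:2104.02190.
\bibitem[Cha24]{Cha} Chabert, \emph{A weakly turbulent solution to the cubic nonlinear harmonic oscillator on $\R^2$ perturbed by a real smooth potential decaying to zero at infinity}, Comm. Partial Differential Equations 49 (2024), 185--216; arXiv:2306.11524.
\bibitem[Che26]{Chen} Chen, \emph{Infinite cascades for the defocusing cubic nonlinear Schr\"odinger equation on the square torus}, arXiv:2611.24906.
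\bibitem[CKSTT10]{CKSTT} Colliander, Keel, Staffilani, Takaoka and Tao, \emph{Transfer of energy to high frequencies in the cubic defocusing nonlinear Schr\"odinger equation}, Invent. Math. 181 (2010), 39--113.
\bibitem[CMM11]{CMM} C\^ote, Martel and Merle, \emph{Construction of multi-soliton solutions for the $L^2$-supercritical gKdV and NLS equations}, Rev. Mat. Iberoam. 27 (2011), 273--302.
\bibitem[Del14]{Del} Delort, \emph{Growth of Sobolev norms for solutions of time dependent Schr\"odinger operators with harmonic oscillator potential}, Comm. Partial Differential Equations 39 (2014), 1--33.
\bibitem[FR23]{FR} Faou and Rapha\"el, \emph{On weakly turbulent solutions to the perturbed linear harmonic oscillator}, Amer. J. Math. 145 (2023); arXiv:2006.08206.
\bibitem[HZ06]{HZ} Hundertmark and Zharnitsky, \emph{On sharp Strichartz inequalities in low dimensions}, Int. Math. Res. Not. (2006), Art. ID 34080.
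\bibitem[LZ26]{LZ} Liang and Zhao, \emph{Generalized reducibility and growth of Sobolev norms}, arXiv:2603.20834.
\bibitem[Mac04]{Mac} MacKay, \emph{Slow manifolds}, in Energy Localisation and Transfer, World Scientific (2004), 149--192.
\bibitem[MR18]{MR} Martel and Rapha\"el, \emph{Strongly interacting blow up bubbles for the mass critical NLS}, Ann. Sci. \'Ec. Norm. Sup\'er. 51 (2018); arXiv:1512.00900.
\bibitem[Mer90]{Mer} Merle, \emph{Construction of solutions with exactly $k$ blow-up points for the Schr\"odinger equation with critical nonlinearity}, Comm. Math. Phys. 129 (1990), 223--240.
\bibitem[Nen93]{Nen} Nenciu, \emph{Linear adiabatic theory. Exponential estimates}, Comm. Math. Phys. 152 (1993), 479--496.
\bibitem[PTV23]{PTV} Planchon, Tzvetkov and Visciglia, \emph{Growth of Sobolev norms for 2d NLS with harmonic potential}, Rev. Mat. Iberoam. 39 (2023), 1405--1436.
\bibitem[Tho20]{Tho} Thomann, \emph{Growth of Sobolev norms for linear Schr\"odinger operators}, arXiv:2006.02674.
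\end{thebibliography}
\end{document}
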